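\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\BO}{\mathcal{BO}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Order-preserving groups of braids and automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether two braids preserve a common bi-order of the free group. The existence of an invariant bi-order is also undecidable for finitely generated subgroups of $B_n$, $n\geq 6$, and of $\Aut(F_n)$, $n\geq 4$, and for a single automorphism of $(F_2\times F_2)\ast F_2$. We also show that isomorphism of bi-ordered free groups is hyperfinite in rank two and is a universal countable Borel equivalence relation in every higher finite rank.
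\end{abstract}

\section{Introduction}

A \emph{bi-order} on a group $G$ is a total order that is preserved by multiplication on both sides. The bi-orders of a countable group $G$ form a compact metrizable space $\BO(G)$, introduced by Sikora \cite{Sikora}. The group $\Aut(G)$ acts on this space, and inner automorphisms act trivially.

Dovhyi and Muliarchyk \cite{DM} proved that $\BO(F_2)$ has no isolated points. Muliarchyk \cite{Mu} extended this to free products and showed that $\Aut(F_2)$ has no dense orbit in $\BO(F_2)$. In this paper we study two basic questions about the action of the automorphism group: which subgroups have a fixed point, and how hard it is to classify the orbits.

A subgroup $\Gamma\leq\Aut(G)$ is \emph{order-preserving} if it fixes a point of $\BO(G)$. This property governs the bi-orderability of extensions. For example, an automorphism is order-preserving exactly when its mapping torus is bi-orderable. We regard the braid group $B_n$ as a subgroup of $\Aut(F_n)$ through the Artin action.

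For a single automorphism of $F_n$, Perron and Rolfsen \cite{PR} found a sufficient condition and Clay and Rolfsen \cite{CR} a necessary one, both in terms of eigenvalues. Kin and Rolfsen \cite{KR} began the study of order-preserving braids, and further sufficient conditions were obtained in \cite{CCR,JL,JST2}. Johnson, Scherich and Turner \cite{JST1} gave an algorithm that certifies that a braid is not order-preserving. Johnson and Le \cite[Question 1.2]{JL} asked which subgroups of $\Out(G)$ are order-preserving. They answered this for finite subgroups of $\Out(F_n)$, and deduced that the property is decidable in that case.

We show that their question has no algorithmic answer for finitely generated subgroups, even for groups generated by two braids.

\begin{theorem}\label{braids}
\begin{enumerate}
\item[(a)] Let $n\geq 6$. There is no algorithm that decides whether a given finite subset of $B_n$ generates an order-preserving subgroup.
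\item[(b)] There are $n$ and $\sigma\in B_n$ such that no algorithm decides, given $\tau\in B_n$, whether $\sigma$ and $\tau$ preserve a common bi-order of $F_n$.
\end{enumerate}
\end{theorem}

In particular, for this $n$, bi-orderability is undecidable among the groups $F_n\rtimes F_2$. The proof shows that the order-preserving pairs of braids are not recursively enumerable. So no effectively checkable list of sufficient conditions can cover all of them.

The pure braid group is order-preserving, so the obstruction in Theorem \ref{braids} disappears in a subgroup of finite index. For general automorphisms we use a different obstruction, which survives in such subgroups and needs a smaller rank.

\begin{theorem}\label{auts}
Let $n\geq 4$. There is no algorithm that decides whether a given finitely generated subgroup of $\Aut(F_n)$ is order-preserving, and none that decides whether it has an order-preserving subgroup of finite index.
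\end{theorem}

In rank two there is a simple criterion (Remark \ref{ranktwo}). We do not settle rank three. Nor do we settle the case of a single braid or a single automorphism of a free group. One automorphism is enough, however, for a small right-angled Artin group.

\begin{theorem}\label{single}
Let $G=(F_2\times F_2)\ast F_2$. There is no algorithm that decides, given $\phi\in\Aut(G)$, whether $\phi$ is order-preserving, that is, whether $G\rtimes_\phi\Z$ is bi-orderable.
\end{theorem}

The source of undecidability in all three theorems is the finitely presented bi-orderable group with unsolvable word problem of Bludov and Glass \cite{BG}. We encode it by variants of Mihailova's fibre product \cite{Mi}, which Makanina \cite{Ma} used for the membership problem in braid groups. The main task is to build an invariant bi-order whenever the encoded word is non-trivial. For this we use the method of ordered bases from \cite{PR,CCR,JST2}, which is recalled in Section \ref{sec:2}.

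We turn to the orbits. Two points of $\BO(G)$ lie in the same orbit exactly when the corresponding ordered groups are isomorphic. For finitely generated $G$ this is a countable Borel equivalence relation. Such a relation is \emph{smooth} if it is Borel reducible to equality on $\R$, and \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. It is \emph{universal} if every countable Borel equivalence relation is Borel reducible to it.

Calderoni and Clay proved that conjugacy of left orders on $F_n$, $n\geq 2$, is universal \cite{CC1}, and that isomorphism of finitely generated bi-orderable groups is weakly universal \cite{CC2}. Poulin \cite{Po} studied isomorphism of Archimedean orders on $\Z^n$. For bi-orders on a free group the answer depends on the rank.

\begin{theorem}\label{borel}
The orbit equivalence relation of $\Aut(F_n)$ on $\BO(F_n)$ is hyperfinite and not smooth for $n=2$. It is universal for every $n\geq 3$.
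\end{theorem}

\section{Ordered Bases}\label{sec:2}

Let $g\neq 1$ be an element of a bi-ordered group. We denote by $D_g$ the smallest convex subgroup that contains $g$, and by $C_g$ the largest one that does not. We write $h\ll g$ if $h\in C_g$, that is, if $h^k<\max\{g,g^{-1}\}$ for all $k\in\Z$. There is a homomorphism $D_g\to\R$ with kernel $C_g$ that is non-negative on positive elements. It is unique up to a positive factor and is called the \emph{Conrad homomorphism} \cite{Conrad}.

Automorphisms are composed as functions, $[g,h]=ghg^{-1}h^{-1}$, and $\ncl{R}$ is the normal closure of $R$. An automorphism that sends positive elements to positive elements preserves the order, and so does its inverse.

An \emph{ordered vector space} is a real vector space with a translation-invariant total order that is preserved by positive scalars. A totally ordered basis defines such an order: a vector is positive if the largest basis vector occurring in it has a positive coefficient. We call a linear map \emph{triangular} if there is a strictly increasing map $\eta$ of the basis to itself such that every basis vector $b$ is sent to $\eta(b)$ plus a combination of basis vectors smaller than $\eta(b)$. Triangular maps send positive vectors to positive vectors.

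Every finite-dimensional ordered vector space is lexicographic. Choosing one positive vector in each Archimedean class gives a basis $v_1\ll\dots\ll v_m$, which we call \emph{adapted}. Let $V$ and $W$ be ordered vector spaces. For finite-dimensional subspaces $V_0$, $W_0$ with adapted bases $(v_i)$, $(w_j)$, we order $V_0\otimes W_0$ by the basis $v_i\otimes w_j$, with the pairs $(i,j)$ ordered lexicographically. Two adapted bases differ by a triangular matrix with positive diagonal, and an adapted basis of a subspace extends to one of any larger finite-dimensional subspace. So these orders do not depend on the choices and are compatible. They define an order on $V\otimes W$ that is natural under order-preserving isomorphisms.

The following proposition is a form of \cite[Theorem 2.6]{PR} and of its extension to infinite rank in \cite{CCR}.

\begin{proposition}\label{ext}
Let $N$ be a normal subgroup of $G$ that is a free group, and let $\Gamma\leq\Aut(G)$ preserve $N$. Assume that $\Gamma$ preserves a bi-order on $G/N$, and that the vector space $V=H_1(N;\R)$ has an order that is invariant under $\Gamma$ and under conjugation by $G$. Then $\Gamma$ is order-preserving.
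\end{proposition}

\begin{proof}
Let $N_k$ be the terms of the lower central series of $N$. Their intersection is trivial. There are natural embeddings $N_k/N_{k+1}\to V^{\otimes k}$, which turn group commutators into brackets $u\otimes v-v\otimes u$; see \cite[Lemma 3.1]{CCR}. We declare $g\in N_k\setminus N_{k+1}$ positive if its image in $V^{\otimes k}$ is positive, and $g\in G\setminus N$ positive if its image in $G/N$ is positive. This defines a positive cone that is invariant under conjugation and under $\Gamma$.
\end{proof}

We will often use this proposition when $G=A\ast F(Y)$ and $N=\ncl{Y}$. In this case $N$ is freely generated by the elements $aya^{-1}$ with $a\in A$ and $y\in Y$.

We also need an equivariant form of Vinogradov's theorem \cite{Vin}. Functorial orders on free products are known \cite{Be,Ro}, but the proof is short and we include it.

\begin{lemma}\label{freeprod}
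Let $G_j$, $j\in\Z$, be bi-ordered groups and let $\Phi$ be their free product. Let $\Lambda$ be the group of automorphisms of $\Phi$ that, for some $d\in\Z$, map every $G_j$ onto $G_{j+d}$ preserving the order. Then $\Lambda$ is order-preserving.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of the map $\Phi\to\overline\Phi=\bigoplus_j G_j$. We order $\overline\Phi$ by the sign of the last non-trivial coordinate. This order is $\Lambda$-invariant.

Consider the Bass--Serre tree with vertex set $\Phi\sqcup\bigsqcup_j\Phi/G_j$ and an edge $(j,g)$ from $g$ to $gG_j$. The group $K$ acts freely on it. So $K$ is free, and $H_1(K;\R)$ embeds in the space of $1$-chains of the quotient graph. This space has the basis $\Z\times\overline\Phi$, which we order lexicographically. Conjugation by $h\in\Phi$ acts on it by $(j,g)\mapsto(j,hg)$, and $\theta\in\Lambda$ acts by $(j,g)\mapsto(j+d,\theta(g))$. Both maps are increasing, so Proposition \ref{ext} applies.
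\end{proof}

Finally, we use the following two results.

\begin{theorem}[Bludov--Glass \cite{BG}]\label{bg}
There is a finitely presented bi-orderable group with unsolvable word problem.
\end{theorem}

\begin{theorem}[Neumann \cite{Ne}]\label{neumann}
Every countable bi-orderable group embeds in a two-generated bi-orderable group.
\end{theorem}

\begin{lemma}\label{input}
There are a finite set $R\subset F_2$, an epimorphism $\pi$ from $F_2$ to a bi-orderable group $Q$ with $R\subset\ker\pi$, and a computable sequence of elements $w_k\in F_2$ with the following property. For each $k$, either $w_k\in\ncl{R}$ or $\pi(w_k)\neq 1$, and no algorithm decides which.
\end{lemma}

\begin{proof}
Embed the group $H=\langle s_1,\dots,s_m\mid R_0\rangle$ of Theorem \ref{bg} in a bi-orderable quotient $Q=\pi(F_2)$. Choose $u_i\in F_2$ with $\pi(u_i)=s_i$. The substitution $s_i\mapsto u_i$ turns $R_0$ into the set $R$, and an enumeration of all words in the $s_i^{\pm1}$ into the sequence $w_k$.
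\end{proof}

\section{Braids}

In this section we prove Theorem \ref{braids}. Let $x_1,\dots,x_6$ be the standard basis of $F_6$. The half twist $\sigma_3$ acts by
\[
x_3\mapsto x_3x_4x_3^{-1},\qquad x_4\mapsto x_3
\]
and fixes the other generators. It sends $x_4^{-1}x_3$ to $x_4x_3^{-1}$, which is conjugate to $(x_4^{-1}x_3)^{-1}$. So $\sigma_3$ is not order-preserving, as was observed in \cite{KR}.

For $i<j$, the standard pure braid $A_{ij}$ acts by
\[
x_i\mapsto(x_ix_j)x_i(x_ix_j)^{-1},\qquad x_j\mapsto x_ix_jx_i^{-1}.
\]
It conjugates $x_k$ by $[x_i,x_j]$ for $i<k<j$ and fixes the remaining generators.

Let $N=\ncl{x_3,x_4}$ and $L=\langle x_1,x_2,x_5,x_6\rangle\cong F_6/N$. For $g\in L$ and $i\in\{3,4\}$ we denote by $(g,i)$ the class of $gx_ig^{-1}$ in $H_1(N;\R)$. These classes form a basis. The braids $\sigma_3$, $A_{13}$, $A_{23}$, $A_{45}$, $A_{46}$ preserve $N$ and act trivially on $F_6/N$. They permute the basis as follows:
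\begin{itemize}
\item $\sigma_3$ interchanges $(g,3)$ and $(g,4)$;
\item $A_{j3}$, $j=1,2$, sends $(g,3)$ to $(gx_j,3)$ and fixes $(g,4)$;
\item $A_{4j}$, $j=5,6$, sends $(g,4)$ to $(gx_j,4)$ and fixes $(g,3)$.
\end{itemize}

Let $A$ be the free group on $s_0,\dots,s_m$. We define homomorphisms $\iota_3,\iota_4:A\to L$ and $p_3,p_4:A\to B_6$ by
\begin{align*}
\iota_3(s_k)&=x_1^kx_2x_1^{-k}, & p_3(s_k)&=A_{13}^{-k}A_{23}^{-1}A_{13}^{k},\\
\iota_4(s_k)&=x_5^kx_6x_5^{-k}, & p_4(s_k)&=A_{45}^{-k}A_{46}^{-1}A_{45}^{k}.
\end{align*}
Then $p_i(u)$ sends $(g,i)$ to $(g\iota_i(u)^{-1},i)$ and fixes the basis vectors with the other second coordinate. The images of $p_3$ and $p_4$ commute, since they involve the strands $1,2,3$ and $4,5,6$ respectively.

For a finite set $R\subset A$ and $w\in A$, let $\Gamma(R,w)\leq B_6$ be generated by
\begin{equation}\label{gens}
p_3(s_k)p_4(s_k)\quad(0\leq k\leq m),\qquad p_3(r)\quad(r\in R),\qquad \theta=\sigma_3\,p_3(w)^{-1}.
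\end{equation}

\begin{proposition}\label{braidprop}
\begin{enumerate}
\item If $w\in\ncl{R}$, then $\Gamma(R,w)$ is not order-preserving.
\item Suppose that $\pi:A\to Q$ is a homomorphism to a bi-ordered group, that $R\subset\ker\pi$, and that $z=\pi(w)$ is the least positive element of $Q$. Then $\Gamma(R,w)$ is order-preserving.
\end{enumerate}
\end{proposition}

\begin{proof}
The conjugate of $p_3(r)$ by $p_3(u)p_4(u)$ is $p_3(uru^{-1})$. So $\Gamma(R,w)$ contains $p_3(\ncl{R})$. If $w\in\ncl{R}$, it therefore contains $\sigma_3$. This proves the first statement.

For the second statement, fix a bi-order on $L$. By Proposition \ref{ext}, it suffices to find a total order on the basis $\{(g,i)\}$ that is invariant under the generators \eqref{gens} and under left multiplication by $L$.

Let $T=\langle x_1,x_5\rangle$, and let $L'$ be the normal closure of $x_2,x_6$ in $L$. Every $g\in L$ is uniquely a product $tg'$ with $t\in T$ and $g'\in L'$. The elements $\iota_i(s_k)$ are distinct members of a free basis of $L'$. Hence there is a homomorphism $\lambda:L'\to Q$ with $\lambda\circ\iota_3=\lambda\circ\iota_4=\pi$. We label the basis vector $(g,i)$ by
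\[
(t,\,q,\,i,\,g)\in T\times Q\times\{4,3\}\times L,\qquad\text{where } q=\lambda(g').
\]
We order the labels lexicographically, with $4$ coming \emph{before} $3$.

Left multiplication by $h=t_0h'$, where $t_0\in T$ and $h'\in L'$, acts on labels by
\[
(t,q,i,g)\mapsto\big(t_0t,\ \lambda(t^{-1}h't)\,q,\ i,\ hg\big).
\]
The braid $p_3(u)p_4(u)$ acts by
\[
(t,q,i,g)\mapsto\big(t,\ q\,\pi(u)^{-1},\ i,\ g\,\iota_i(u)^{-1}\big).
\]
For $r\in R$, the braid $p_3(r)$ fixes the first three coordinates, and it multiplies the last one on the right by an element that depends only on $i$. In each of these cases, every coordinate is changed by an increasing map that depends only on the previous coordinates. So the order is preserved.

Finally, $\theta$ acts by
\[
(t,q,4,g)\mapsto(t,q,3,g),\qquad (t,q,3,g)\mapsto\big(t,qz,4,g\,\iota_3(w)\big).
\]
The element $qz$ is the immediate successor of $q$ in $Q$. Thus $\theta$ sends each pair $(q,i)$ to its immediate successor in $Q\times\{4,3\}$, and this map is increasing. It follows that $\theta$ preserves the order as well.
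\end{proof}

\begin{proof}[Proof of Theorem \ref{braids}]
Let $H=\langle s_1,\dots,s_m\mid R\rangle$ be the group of Theorem \ref{bg}, with a fixed bi-order. For a word $v$ in $s_1^{\pm1},\dots,s_m^{\pm1}$ we put
\[
w=[s_0,\,vs_0v^{-1}]\in A.
\]
We claim that $\Gamma(R,w)$ is order-preserving if and only if $v\neq 1$ in $H$.

If $v=1$ in $H$, then $w\in\ncl{R}$, and the first part of Proposition \ref{braidprop} applies.

Suppose that $v\neq1$ in $H$. Let $\beta$ be the bilinear form on $\Z[H]$ given on $g,h\in H$ by $\beta(g,h)=1$ if $g<h$, and $\beta(g,h)=0$ otherwise. Let $E$ be the group $\Z[H]\times\Z$ with the multiplication
\[
(f,l)(f',l')=\big(f+f',\ l+l'+\beta(f,f')\big).
\]
The form $\beta$ is invariant under left multiplication by $H$, so we may form $Q=E\rtimes H$. Define $\pi:A\to Q$ by $\pi(s_0)=(1_H,0)\in E$ and $\pi(s_k)=s_k\in H$ for $k\geq1$. Then $R\subset\ker\pi$, and
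\[
z=\pi(w)=\big(0,\ \beta(1_H,v)-\beta(v,1_H)\big)=(0,\pm1).
\]
The normal series $\langle z\rangle<E<Q$ has factors $\Z$, $\Z[H]$ and $H$. We order the first so that $z>1$, the second by the ordered basis $H$, and the third by the given order. These orders are invariant under conjugation by $Q$. They define a lexicographic bi-order on $Q$ whose least positive element is $z$. The second part of Proposition \ref{braidprop} now proves the claim.

This gives (a) for $n=6$. By Lemma \ref{freeprod}, a subgroup of $B_6\leq B_n$ preserves a bi-order on $F_n=F_6\ast F_{n-6}$ if and only if it preserves one on $F_6$. So (a) holds for all $n\geq 6$.

To prove (b), denote the generators \eqref{gens} by $b_0,\dots,b_{k-1}$. Their number $k$ does not depend on $v$. Put $n=6k+1$. Consider a round disc with a puncture at the centre and with $k$ disjoint subdiscs $\Delta_0,\dots,\Delta_{k-1}$, each containing six punctures, that are cyclically permuted by the rotation through $2\pi/k$. We identify the $\Delta_j$ with each other by this rotation. Let $\sigma\in B_n$ be the rotation, modified in a collar so that it fixes the boundary. Let $\tau\in B_n$ act as $b_j$ on $\Delta_j$ for each $j$, and as the identity elsewhere. The braid $\tau$ is computable from $v$.

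We move the base point to a small circle around the centre, which changes the action of a braid only by an inner automorphism. Let $t\in F_n$ be the class of this circle. For $j\in\Z$, let $G_j\cong F_6$ be the group of loops that follow the circle through the angle $2\pi j/k$, go along a radius to $\Delta_{j\bmod k}$, make a loop there, and return the same way. Then $G_{j+k}=tG_jt^{-1}$ and
\[
F_n=G_0\ast\dots\ast G_{k-1}\ast\langle t\rangle=\Phi\rtimes\langle t\rangle,
\]
where $\Phi$ is the free product of all the $G_j$. Up to inner automorphisms, both braids fix $t$, the braid $\sigma$ maps each $G_j$ identically onto $G_{j+1}$, and $\tau$ acts on $G_j$ as $b_{j\bmod k}$.

Suppose that $\sigma$ and $\tau$ preserve a bi-order on $F_n$. The automorphism $\sigma^{-j}\tau\sigma^j$ acts on $G_0$ as $b_j$. So the restriction of the order to $G_0$ is invariant under $\Gamma(R,w)$.

Conversely, suppose that $\Gamma(R,w)$ preserves a bi-order on $F_6$, and give this order to every $G_j$. By Lemma \ref{freeprod}, there is a bi-order on $\Phi$ that is invariant under $\sigma$, $\tau$ and conjugation by $t$. Its lexicographic extension to $\Phi\rtimes\langle t\rangle$ is invariant under $\sigma$ and $\tau$.

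Therefore $\sigma$ and $\tau$ preserve a common bi-order if and only if $v\neq1$ in $H$.
\end{proof}

\section{Free Groups}

In this section we prove Theorem \ref{auts}. The obstruction comes from the following observation.

\begin{lemma}\label{transv}
Let $\theta$ be an automorphism of a bi-ordered group that preserves the order. If $g\neq1$, $\theta(g)=gh$ and $\theta(h)=h$, then $h\ll g$.
\end{lemma}

\begin{proof}
For every $k\in\Z$, the element $\theta^k(g)=gh^k$ has the same sign as $g$.
\end{proof}

Let $A$ be a free group with a finite basis $X$, let $R\subset A$ be finite, and let $w\in A$. Put $F=A\ast F(c,e)$. For $u\in A$, consider the following automorphisms of $F$, all of which fix $A$ pointwise:
\begin{align*}
\alpha_u&:\ c\mapsto ucu^{-1},\quad e\mapsto ueu^{-1}; & \gamma&:\ c\mapsto ce,\quad e\mapsto e;\\
\rho_u&:\ c\mapsto cu,\quad e\mapsto e; & \delta&:\ c\mapsto c,\quad e\mapsto e\,wcw^{-1}.
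\end{align*}
Let $\Lambda(R,w)$ be generated by $\gamma$, $\delta$, the $\alpha_x$ with $x\in X$, and the $\rho_r$ with $r\in R$.

\begin{proposition}\label{autprop}
\begin{enumerate}
\item If $w$ lies in the normal closure of $R$ in $A$, then no subgroup of finite index in $\Lambda(R,w)$ is order-preserving.
\item If $w$ has non-trivial image in a bi-orderable quotient $Q$ of $\langle X\mid R\rangle$, then $\Lambda(R,w)$ is order-preserving.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(R,w)$. We have $\rho_u\rho_v=\rho_{uv}$ and $\alpha_g^{-1}\rho_u\alpha_g=\rho_{gug^{-1}}$. So in the first case $\rho_w\in\Lambda$. A subgroup of finite index then contains $\rho_w^k$, $\gamma^k$ and $\delta^k$ for some $k\geq1$. If it preserves a bi-order, Lemma \ref{transv} gives
\[
w\ll c\qquad\text{and}\qquad wcw^{-1}\ll e\ll c.
\]
Thus both $w$ and $wcw^{-1}$ lie in the subgroup $C_c$. Hence $c\in C_c$, a contradiction.

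In the second case, let $P=Q\ast F(c,e)$, which is a quotient of $F$. We denote by $\bar p$ the image in $Q$ of an element $p$ of $F$ or $P$. Choose a bi-order on $Q$ with $\bar w<1$. Since $\Lambda$ fixes $A$ pointwise, it acts on $P$. The $\rho_r$ act trivially on $P$, and $\Lambda$ preserves the projection $P\to Q$. We build an invariant order first on $P$ and then on $F$.

\emph{Step 1.} The first homology of the kernel of $P\to Q$ has a basis formed by the classes $c_q$ and $e_q$ of $qcq^{-1}$ and $qeq^{-1}$, for $q\in Q$. We order it so that
\[
e_q<c_q<e_{q'}\qquad\text{whenever } q<q'.
\]
Conjugation by $p\in P$ replaces each index $q$ by $\bar pq$, and $\alpha_x$ replaces it by $q\bar x$. The automorphism $\gamma$ fixes $e_q$ and sends $c_q$ to $c_q+e_q$. The automorphism $\delta$ fixes $c_q$ and sends $e_q$ to $e_q+c_{q\bar w}$, where $q\bar w<q$. All these maps are triangular. By Proposition \ref{ext}, the group $P$ has a $\Lambda$-invariant bi-order.

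\emph{Step 2.} Let $K$ be the kernel of $F\to P$. Let $V$ be the free left $\R[P]$-module on the symbols $ds$, $s\in X\cup\{c,e\}$. Let $\partial:F\to V$ be the Fox derivation, given by $\partial s=ds$ and $\partial(fg)=\partial f+f\,\partial g$. By Magnus's theorem (see \cite{Fox}), $\partial$ induces an embedding of $H_1(K;\R)$ in $V$. Under this embedding, conjugation by $f\in F$ becomes left multiplication by $f$. For $\theta\in\Lambda$ we define a linear map of $V$ by
\[
\theta_*(p\,ds)=\theta(p)\,\partial(\theta(s)).
\]
The chain rule gives $\partial\circ\theta=\theta_*\circ\partial$. So it suffices to order the basis $\{p\,ds\}$ of $V$ in such a way that the left multiplications, and the maps $\theta_*$ for the generators $\theta$ of $\Lambda$, are triangular.

We place the vectors $p\,dx$ with $x\in X$ below all the others. We fix an order on $X$ and order these vectors lexicographically by $(x,p)$. Let $V_0$ be their span. We order the vectors $p\,ds$ with $s\in\{e,c\}$ lexicographically by $(\bar p,s,p)$, where $e$ comes before $c$.

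Left multiplications are increasing permutations of this basis. Each $\theta_*$ sends $p\,dx$ to $\theta(p)\,dx$, which is increasing by Step 1. Since $\partial A\subset V_0$, the remaining basis vectors are mapped as follows, modulo $V_0$:
\begin{align*}
\rho_r&:\ p\,dc\mapsto p\,dc, && p\,de\mapsto p\,de;\\
\alpha_x&:\ p\,dc\mapsto \alpha_x(p)x\,dc, && p\,de\mapsto \alpha_x(p)x\,de;\\
\gamma&:\ p\,dc\mapsto \gamma(p)\,dc+\gamma(p)c\,de, && p\,de\mapsto \gamma(p)\,de;\\
\delta&:\ p\,dc\mapsto \delta(p)\,dc, && p\,de\mapsto \delta(p)\,de+\delta(p)ew\,dc.
\end{align*}
In each line the first terms define an increasing map of the basis. The second term for $\gamma$ has the label $(\bar p,e,\cdot)$, which is smaller than $(\bar p,c,\cdot)$. The second term for $\delta$ has the label $(\bar p\bar w,c,\cdot)$, which is smaller than $(\bar p,e,\cdot)$. So all four maps are triangular, and Proposition \ref{ext} gives a $\Lambda$-invariant bi-order on $F$.
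\end{proof}

\begin{proof}[Proof of Theorem \ref{auts}]
Let $A=F_{n-2}=F_2\ast F_{n-4}$. Take $R$, $\pi$ and $w_k$ from Lemma \ref{input}, and extend $\pi$ trivially to $F_{n-4}$. By Proposition \ref{autprop}, the group $\Lambda(R,w_k)\leq\Aut(F_n)$ is order-preserving when $\pi(w_k)\neq1$. Otherwise it has no order-preserving subgroup of finite index.
\end{proof}

\begin{remark}\label{ranktwo}
A subgroup $\Gamma\leq\Aut(F_2)$ is order-preserving if and only if its image in $\mathrm{GL}_2(\Z)$ lies in $\mathrm{SL}_2(\Z)$ and has a common real eigenvector with positive eigenvalues. This condition is decidable from a finite generating set. It is sufficient by Proposition \ref{ext} with $N=G$. Conversely, by Nielsen's theorem \cite{LS}, an automorphism of determinant $-1$ sends the commutator of the generators to a conjugate of its inverse, so it preserves no bi-order. Also, an order-preserving group multiplies the Conrad homomorphism $F_2\to\R$ by positive scalars, and its kernel in $H_1(F_2;\R)$ is the required eigenline.
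\end{remark}

\section{A Single Automorphism}

\begin{proof}[Proof of Theorem \ref{single}]
Let $F_2=F(a,b)$, $A=F_2\times F_2$ and $G=A\ast F(c,e)$. Take $R$, $\pi:F_2\to Q$ and $w=w_k$ from Lemma \ref{input}. Let $h_1,\dots,h_m\in A$ be the elements $(a,a)$, $(b,b)$ and $(r,1)$, $r\in R$. Put $\omega=(w,1)$ and
\[
W=\Big(\prod_{i=1}^m[h_i,e]\,[h_i^{-1},e]\Big)\cdot\omega e\omega^{-1}.
\]
Let $\phi$ fix $A$ pointwise and satisfy
\begin{equation}\label{phi}
\phi(c)=e,\qquad\phi(e)=e\,c^{-1}e\,W^{-1}.
\end{equation}
Since $W$ does not involve $c$, this is an automorphism of $G$. We show that it is order-preserving if and only if $\pi(w)\neq1$.

Suppose first that $w\in\ncl{R}$. Then $\omega\in\langle h_1,\dots,h_m\rangle$. Assume that $\phi$ preserves a bi-order. After reversing the order if necessary, we have $e>1$. Then all the elements
\[
e,\qquad\phi^{\pm1}(e),\qquad h_i^{\pm1}eh_i^{\mp1},\qquad\omega e\omega^{-1}
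\]
are positive. Let $g$ be the largest of them, and let $\chi:D_g\to\R$ be the Conrad homomorphism. Since $c=\phi^{-1}(e)$, equation \eqref{phi} gives
\begin{multline}\label{sum}
\chi(\phi(e))+\chi(\phi^{-1}(e))+\sum_{i=1}^m\big(\chi(h_ieh_i^{-1})+\chi(h_i^{-1}eh_i)\big)+\chi(\omega e\omega^{-1})\\
=(2m+2)\,\chi(e).
\end{multline}
All the values of $\chi$ in \eqref{sum} are non-negative, and at least one is positive. Hence $\chi(e)>0$ and $D_g=D_e$.

If an automorphism $\theta$ preserves the order and both $\theta(e)$ and $\theta^{-1}(e)$ lie in $D_e$, then $\theta(D_e)=D_e$. In that case $\theta$ multiplies $\chi$ by a positive number. This applies to $\phi$ and to conjugation by each $h_i$. Denote the multipliers by $\lambda$ and $\mu_i$. Conjugation by $\omega\in\langle h_1,\dots,h_m\rangle$ then also multiplies $\chi$ by some $\mu>0$. Now \eqref{sum} reads
\[
(\lambda+\lambda^{-1})+\sum_{i=1}^m(\mu_i+\mu_i^{-1})+\mu=2m+2.
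\]
This is impossible, since each bracket is at least $2$.

Suppose now that $\pi(w)\neq1$, and order $Q$ so that $\pi(w)<1$. Put
\[
\kappa=\sum_{i=1}^m(h_i+h_i^{-1}-2)+\omega\in\R[A].
\]
We first construct an order on the vector space $\R[A]$ that is invariant under left multiplication by $A$ and satisfies
\begin{equation}\label{kappa}
f\kappa\ll f\qquad\text{for all } f\neq0.
\end{equation}

The Magnus expansion \cite{Fox}, applied to both factors of $A$, embeds $\R[A]$ in a ring of power series in which every element of $A$ has constant term $1$. We list the monomials by non-decreasing degree, and call a series positive if its first non-zero coefficient is positive.

Define a map $\nu:A\to Q$ by $\nu(u,v)=\pi(u)\pi(v)^{-1}$. For a non-zero $f\in\R[A]$, let $\widehat f$ be the sum of those terms of $f$ on which $\nu$ takes its largest value. We declare $f$ positive if the Magnus expansion of $\widehat f$ is positive. Left multiplication by $(u,v)$ replaces $\nu$ by $\pi(u)\,\nu\,\pi(v)^{-1}$, and it does not change the lowest-degree part of a series. So the order is invariant.

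Right multiplication by $\omega$ strictly decreases $\nu$. Right multiplication by $h_i^{\pm1}$ preserves $\nu$, and right multiplication by $h_i^{\pm1}-1$ raises the lowest degree of a series. Thus $f+sf\kappa$ has the same sign as $f$ for every $s\in\R$. This proves \eqref{kappa}.

Let $N=\ncl{c,e}$. Then $H_1(N;\R)$ is the free left $\R[A]$-module on $c$ and $d=e-c$. We order it as the tensor product of $\R[A]$ with the plane that has the adapted basis $d\ll c$. This order is invariant under conjugation by $G$. The class of $W$ is $\kappa e$, so \eqref{phi} gives
\[
\phi(c)=c+d,\qquad\phi(d)=d-\kappa c-\kappa d.
\]
For a non-zero vector $v=fc+f'd$ we obtain
\[
\phi(v)-v=fd-f'\kappa\,c-f'\kappa\,d.
\]
If $f\neq0$, then $fd\ll fc$. If $f'\neq0$, then the last two terms are $\ll f'd$ by \eqref{kappa}. The vector $v$ lies in the larger of the two distinct Archimedean classes of $fc$ and $f'd$. Therefore $\phi(v)-v\ll v$, and $\phi$ preserves the order on $H_1(N;\R)$. It acts trivially on the bi-orderable group $G/N=A$, so it is order-preserving by Proposition \ref{ext}.
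\end{proof}

\section{Complexity of the Orbits}

\begin{proof}[Proof of Theorem \ref{borel}]
We begin with $n=2$. By Nielsen's theorem \cite{LS}, the orbits are those of $\Out(F_2)=\mathrm{GL}_2(\Z)$. Let $\Sigma$ be the circle of rays in $\mathrm{Hom}(F_2,\R)$. Sending a bi-order to its Conrad homomorphism $F_2\to\R$ defines an equivariant Borel map $\psi:\BO(F_2)\to\Sigma$.

We use the following standard facts; see \cite{DJK,JKL}. The orbit relation of $\mathrm{GL}_2(\Z)$ on the real projective line is hyperfinite, and so is the orbit relation of any Borel action of a virtually cyclic group. Moreover, a countable Borel equivalence relation that is Borel reducible to a hyperfinite one is hyperfinite. In particular, the orbit relation on $\Sigma$ is hyperfinite.

Let $\Sigma_0\subset\Sigma$ be the countable set of rays with non-trivial stabilizer. Outside $\psi^{-1}(\Sigma_0)$, the map $\psi$ is injective on each orbit. Pulling back a sequence of finite relations from $\Sigma$ and intersecting it with the orbit relation shows that the latter is hyperfinite there. For $\xi\in\Sigma_0$, the orbit relation on the preimage of the orbit of $\xi$ reduces to the orbit relation of the stabilizer of $\xi$ on $\psi^{-1}(\xi)$. This stabilizer is virtually cyclic. We have split $\BO(F_2)$ into countably many invariant Borel sets on which the relation is hyperfinite, so it is hyperfinite.

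There are no finite orbits in $\Sigma$, and hence none in $\BO(F_2)$. So a minimal non-empty closed invariant subset of $\BO(F_2)$ is perfect. On this subset all orbits are dense and meagre, which implies that the relation is not smooth.

Now let $n=3$. Write $F_3=A\ast\langle c\rangle$ with $A=F(a,b)$. The orbit relation of the action of $A$ on its subsets by left translation is universal \cite{DJK}. So it suffices to construct a Borel map $S\mapsto{<_S}$ from the subsets of $A$ to $\BO(F_3)$ such that $<_S$ and $<_T$ lie in the same orbit exactly when $T$ is a left translate of $S$.

Let $\chi:A\to\R$ send $a$ to $1$ and $b$ to a transcendental number $\zeta>1$. Fix a bi-order on $A$ in which $g>1$ whenever $\chi(g)>0$. Every automorphism of $A$ that preserves this order is inner. Indeed, such an automorphism multiplies $\chi$ by some $\lambda>0$. The numbers $\lambda^{\pm1}$ are algebraic and lie in $\Z+\Z\zeta$, so $\lambda=1$. Thus the automorphism acts trivially on the abelianization, and it is inner by Nielsen's theorem.

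Let $N=\ncl{c}$, with lower central series $N_k$. The space $V=H_1(N;\R)$ has the basis $c_g$, $g\in A$, which we order by the index. We define $<_S$ as in the proof of Proposition \ref{ext}, with one change. In the lexicographically ordered basis of $V^{\otimes3}$ we replace $c_g\otimes c_h\otimes c_k$ by its negative whenever
\[
(g^{-1}h,\ g^{-1}k)=(sa^{-1}s^{-1},\ sb^{-1}s^{-1})\qquad\text{for some } s\in S.
\]
This condition is invariant under left translation of the indices. Hence $<_S$ is a bi-order, and it depends continuously on $S$.

The set $S$ can be read from the order on $N_3/N_4$. Let $s\in A$, $h=sa^{-1}s^{-1}$ and $k=sb^{-1}s^{-1}$. The pair $(h,k)$ determines $s$, and $1>h>k$. So the leading term of the image of $[[c,hch^{-1}],kck^{-1}]$ in $V^{\otimes3}$ is $c_1\otimes c_h\otimes c_k$. Thus this commutator is negative in $<_S$ if and only if $s\in S$.

For $u\in A$, let $\alpha_u$ fix $A$ and send $c$ to $ucu^{-1}$. It acts on $V$ by $c_g\mapsto c_{gu}$. Therefore it carries $<_S$ to $<_{u^{-1}S}$.

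Conversely, let $\theta\in\Aut(F_3)$ carry $<_S$ to $<_T$. The normal subgroups $\theta(N)$ and $N$ are both convex in $<_T$, so one contains the other. Both quotients are free of rank two, and $F_2$ is Hopfian. Hence $\theta(N)=N$. The induced automorphism of $F_3/N=A$ preserves the order, so it is inner. After composing $\theta$ with an inner automorphism, we may assume that it acts trivially on $F_3/N$.

Then $\theta$ acts on $H_1(N;\Z)\cong\Z[A]$ as an automorphism of a left $\Z[A]$-module, that is, as right multiplication by a unit. Since $A$ is bi-orderable, this unit is $\pm u$ for some $u\in A$. The sign is positive because $\theta$ preserves the order on $H_1(N;\Z)$. So $\theta$ and $\alpha_u$ agree on $V$, and hence on $N_3/N_4$. It follows that $<_T$ and $<_{u^{-1}S}$ induce the same order on $N_3/N_4$, and $T=u^{-1}S$.

Finally, let $n>3$. Write $F_n=F_3\ast F(y_4,\dots,y_n)$ and let $K=\ncl{y_4,\dots,y_n}$. We order the basis of $H_1(K;\R)$ formed by the classes of $gy_ig^{-1}$, $g\in F_3$, lexicographically by $(i,g)$, comparing the elements $g$ by $<_S$. The construction of Proposition \ref{ext} extends $<_S$ to a bi-order $\prec_S$ on $F_n$ in which $K$ is convex. The extension of $\alpha_u$ that fixes the $y_i$ carries $\prec_S$ to $\prec_{u^{-1}S}$. An automorphism that carries $\prec_S$ to $\prec_T$ preserves $K$, because $F_3$ is Hopfian. It therefore induces an automorphism of $F_3$ that carries $<_S$ to $<_T$, and $T$ is a left translate of $S$. So $S\mapsto{\prec_S}$ is the required Borel reduction.
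\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} G. M. Bergman, \emph{Ordering coproducts of groups and semigroups}, J. Algebra 133 (1990).

\bibitem{BG} V. V. Bludov and A. M. W. Glass, \emph{A finitely presented orderable group with insoluble word problem}, Bull. London Math. Soc. 44 (2012).

\bibitem{CCR} T. W. Cai, A. Clay and D. Rolfsen, \emph{Ordered bases, order-preserving automorphisms and bi-orderable link groups}, arXiv:2406.18876.

\bibitem{CC1} F. Calderoni and A. Clay, \emph{Borel structures on the space of left-orderings}, arXiv:2002.02565.

\bibitem{CC2} F. Calderoni and A. Clay, \emph{The isomorphism problem for finitely generated bi-orderable groups}, arXiv:2510.10673.

\bibitem{CR} A. Clay and D. Rolfsen, \emph{Ordered groups, eigenvalues, knots, surgery and L-spaces}, Math. Proc. Cambridge Philos. Soc. 152 (2012).

\bibitem{Conrad} P. Conrad, \emph{Right-ordered groups}, Michigan Math. J. 6 (1959).

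\bibitem{DJK} R. Dougherty, S. Jackson and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994).

\bibitem{DM} S. Dovhyi and K. Muliarchyk, \emph{On the topology of the space of bi-orderings of a free group on two generators}, Groups Geom. Dyn. 17 (2023).

\bibitem{Fox} R. H. Fox, \emph{Free differential calculus. I}, Ann. of Math. 57 (1953).

\bibitem{JKL} S. Jackson, A. S. Kechris and A. Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. 2 (2002).

\bibitem{JL} J. Johnson and K. Le, \emph{Order-preserving outer automorphisms of free and surface groups}, arXiv:2501.18847.

\bibitem{JST1} J. Johnson, N. Scherich and H. Turner, \emph{Searching for non-order-preserving braids algorithmically}, arXiv:2410.10595.

\bibitem{JST2} J. Johnson, N. Scherich and H. Turner, \emph{Using linking number to detect order-preserving braids}, arXiv:2612.23476.

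\bibitem{KR} E. Kin and D. Rolfsen, \emph{Braids, orderings, and minimal volume cusped hyperbolic 3-manifolds}, Groups Geom. Dyn. 12 (2018).

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Ma} T. A. Makanina, \emph{The occurrence problem for the braid group $B_{n+1}$ with $n+1\geq5$}, Mat. Zametki 29 (1981).

\bibitem{Mi} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958).

\bibitem{Mu} K. Muliarchyk, \emph{Free products of bi-orderable groups}, arXiv:2403.14779.

\bibitem{Ne} B. H. Neumann, \emph{Embedding theorems for ordered groups}, J. London Math. Soc. 35 (1960).

\bibitem{PR} B. Perron and D. Rolfsen, \emph{On orderability of fibred knot groups}, Math. Proc. Cambridge Philos. Soc. 135 (2003).

\bibitem{Po} A. Poulin, \emph{Borel complexity of the isomorphism relation of Archimedean orders in finitely generated groups}, arXiv:2403.11326.

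\bibitem{Ro} D. Rolfsen, \emph{Ordered groups as a tensor category}, Pacific J. Math. 294 (2018).

\bibitem{Sikora} A. S. Sikora, \emph{Topology on the spaces of orderings of groups}, Bull. London Math. Soc. 36 (2004).

\bibitem{Vin} A. A. Vinogradov, \emph{On the free product of ordered groups}, Mat. Sbornik N.S. 25(67) (1949).

\end{thebibliography}

\end{document}
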